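\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\estN}{N_{\mathtt{est}}}
\newcommand{\estC}{C_{\mathtt{est}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fr}{\mathrm{fr}}

\title{The Price of Transparency in Incentivized Exploration}
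\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A platform shows each arriving consumer a subset of past reviews, selected in advance, and she picks the option that looks best to her. The policy is transparent if she also sees everything that her reviewers saw. Transparent policies are known to attain the optimal regret rate $\sqrt T$ when all $T$ consumers value a few unrelated products equally. We study general linear rewards, where preferences are private and the options change arbitrarily from one consumer to the next. With $d$ features and menus of rank $k$, one tree-shaped transparent policy has regret $(d\log T)^{O(k)}\sqrt T$. It needs no diversity among the consumers. For larger menus, transparency changes the exponent: on an instance with $O(\log^7T)$ products, every transparent policy has regret $\Omega(T^{2/3})$, and this is tight up to logarithms. Without transparency, subsets selected in advance attain regret $\mathrm{poly}(d\log T)\sqrt T$ for menus of any rank.
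\end{abstract}

\section{Introduction}\label{sec:intro}

Online platforms learn about products from reviews, and consumers read the reviews to decide what to buy. If everyone reads everything, a good product with a few unlucky reviews may never be tried again. The platform can prevent this by withholding information, but only if consumers still find its messages credible.

\citet{IMSW} proposed a way to withhold information that asks little of consumers. Each consumer reads a subset of the past reviews. The subset is \emph{unbiased}, meaning that it is selected before any review is written. It is also \emph{transitive}: along with a review, she sees all the reviews that its author had seen. Policies with both properties are called \emph{order-based}. They are transparent in a strong sense, since each consumer holds the complete record of a self-contained community and need not guess why anyone acted as they did. Immorlica et al.\ showed that order-based policies attain regret $\tilde O(\sqrt T)$ over $T$ consumers. A planner who dictates all choices could not improve this exponent.

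Their result concerns a constant number of unrelated products that all consumers value equally. On actual platforms tastes differ, products come and go, and a review of one product is informative about others. Immorlica et al.\ name heterogeneous consumers and arriving products (without restarts) as open directions. The underlying question is whether transparency remains free of cost in such environments.

We answer this question for linear contextual bandits, the standard model of personalized recommendation. Rewards are linear in $d$ features. Each consumer has her own menu of options, which may be single items or bundles, and the platform does not see it. The sequence of menus is arbitrary. Consumers estimate rewards by least squares, up to idiosyncratic errors comparable to the standard error. We assume that ratings are noisy, and that consumers who are shown no reviews do not systematically avoid part of their menu. The answer depends on the \emph{rank} $k$, the largest dimension spanned by a single menu. Rank is at most the number of options that a consumer compares, and it can be far smaller than $d$.

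Our first result is that transparency does not affect the exponent when the rank is small. We construct an order-based policy with regret $(d\log T)^{O(k)}\sqrt T$. For a bounded number of options per consumer, this is $\sqrt T$ times a polynomial in $d\log T$. For a bounded number of features, it is $\tilde O(\sqrt T)$ for menus of any size and shape. The policy assigns each consumer two random nodes of a tree. She reads the reviews filed at or below the first node, and her own review is filed at the second. Neither menus nor reviews play any role in the assignment.

Our second result is that this cannot continue to large rank. We give an instance with $O(\log^7T)$ products and identical consumers who use plain sample averages, on which every order-based policy has regret $\Omega(T^{2/3})$. This holds even if the platform knows the instance. A simple policy with non-adaptive exploration matches this rate up to logarithms, so transparency rules out the gains from adaptive exploration.

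Our third result identifies transitivity as the cause. An unbiased policy that need not be transitive attains regret $\mathrm{poly}(d\log T)\sqrt T$ for every rank. Table~\ref{tab:summary} collects the resulting rates.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
 & rank $o(\log T/\log\log T)$ & rank $\Theta(\log^7T)$\\
\midrule
unbiased and transitive & $T^{1/2+o(1)}$ & $\tilde\Theta(T^{2/3})$\\
unbiased only & $\tilde\Theta(\sqrt T)$ & $\tilde\Theta(\sqrt T)$\\
\bottomrule
\end{tabular}
\caption{Optimal worst-case regret when $d$ and the other parameters, summarized by $\Psi$ in \eqref{eq:size}, are bounded by a large enough fixed power of $\log T$.}
\label{tab:summary}
\end{table}

One phenomenon lies behind all three results. Once reviews have guided later choices, the combined data tends to be pessimistic: an overrated product is tried again and corrected, while an underrated one is left alone. Across many features these small biases add up, and they can overwhelm the random optimism that drives exploration. Transitivity forbids discarding such reviews. The tree policy dilutes them instead, with a larger number of reviews that no one in the same community has read. Each dilution costs a polynomial factor, and about $k$ of them in a row suffice. The lower bound forces a long sequence of dilutions. A non-transitive policy simply drops the used reviews.

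\xhdr{Map of the paper.}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:two} gives a baseline with regret $T^{2/3}$. Sections~\ref{sec:tree}, \ref{sec:lower} and~\ref{sec:pools} present the three results with their main ideas. Complete proofs are in the appendices.

\section{Related work}\label{sec:related}

Incentivized exploration originates with \citet{Kremer} and \citet{Che}. Most of this literature has the platform recommend actions to Bayesian agents, subject to incentive compatibility \citep{Mansour,SellkeSlivkins}. It has been extended to heterogeneous agents \citep{IMSW19}, to combinatorial and linear rewards \citep{Hu,Sellke}, and to linear contextual bandits with private types and a warm start \citep{Kalvit}. \citet{Ramalingam} and \citet{Chakarov} relax the common prior. In these papers an agent must interpret a message in light of the policy that produced it. \citet{KohLi} study the inefficiency of full disclosure, along with evidence policies that adapt to the data.

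The closest work is \citet{IMSW}, from which we take the class of policies and the style of the behavioral model. Their regret bound is exponential in the number of arms and requires a small bound on agents' estimation errors. We build on two of their ideas: among many independent groups, some group is ``lucky'' for a given arm; and ``amplifying groups'' supply extra samples that skip a level. We use amplification across all pairs of levels, and for a further purpose, namely to remove the bias of least squares. To our knowledge, no earlier work gives regret bounds for order-based policies with linear or personalized rewards, or separates them from unbiased policies.

Under full disclosure, agents run the greedy algorithm. It succeeds in linear contextual bandits if the contexts are diverse or randomly perturbed \citep{Kannan,Bastani}, and it can incur linear regret otherwise \citep{Banihashem,SXZ}. We place no distributional assumption on the contexts.

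Our analysis uses several ideas from the bandit literature. Optimism with constant probability is the basis of the analysis of linear Thompson sampling \citep{AgrawalGoyal,Abeille}. Related algorithms add artificial noise to the data \citep{Kveton,Janz}, resample past rewards \citep{Wang}, or subsample an arm's history according to the observed counts \citep{Baransi}. A disclosure policy can do none of these. Splitting the rounds into layers to restore independence goes back to \citet{Auer} and \citet{Chu}, whose layers depend on the data and the contexts. For the bias of adaptively collected data, see \citet{Nie} and \citet{Lattimore}.

\section{Our model and approach}\label{sec:model}

A principal faces $T\ge2$ agents, one in each round. There is an unknown parameter $\theta\in\R^d$. An \emph{item} is a feature vector $z\in\mathbb Z^d$ with $\|z\|_\infty\le B$ and $|\ip z\theta|\le1$, where $B\geq1$.\footnote{After rescaling $\theta$, integrality just means that features have finite precision. Our bounds depend on $B$ only through $\log B$.} An \emph{option} $a$ is a list of at most $d$ items, possibly empty and possibly with repetitions. Its feature vector is $x_a=\sum_{z\in a}z$ and its mean reward is $\mu_a=\ip{x_a}\theta$.

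Agent $t$ has a nonempty \emph{menu} $\A_t$ of options. She receives a message, chooses $a_t\in\A_t$, and gives each item $z\in a_t$ a \emph{rating} $\ip z\theta+\eta$. Her \emph{review} lists these items and their ratings. The noise terms $\eta$ are independent, mean-zero and $1$-sub-Gaussian, and their distributions may depend on $t$ and $z$. The menus are arbitrary, but fixed before round $1$. The \emph{rank} of the instance is
\[
k=\max_{t}\ \dim\operatorname{span}\{x_a:a\in\A_t\},
\]
and we assume $k\ge1$.

If every option is a single item, this is the linear contextual bandit, where features may describe both the product and the consumer. If the items are unit vectors, it is the combinatorial semi-bandit. If both hold, it is the multi-armed bandit, in which the available arms may change over time.

\subsection{Objective: regret}

The gap of an option is $\Delta_t(a)=\max_{b\in\A_t}\mu_b-\mu_a\le2d$, and regret is
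\[
\reg(T)=\E\sum_{t\le T}\Delta_t(a_t).
\]
Worst-case regret is $\Omega(\sqrt T)$ even for two arms and a principal who makes the choices herself \citep{ACFS}. A tilde, as in $\tilde O$, hides factors polylogarithmic in $T$.

\subsection{Disclosure policies: unbiased and order-based}

The message to agent $t$ is a \emph{subhistory}: the reviews of a set $S_t\subseteq\{1,\dots,t-1\}$ of earlier agents. A policy is \emph{unbiased} if it draws $S_1,\dots,S_T$ before round $1$, independently of all other randomness. It is \emph{order-based} if it is also transitive:
\[
s\in S_t\quad\Longrightarrow\quad S_s\subseteq S_t .
\]
We allow the sets to be random because the menus are arbitrary. An agent's choice is a fixed function of $t$, her subhistory and her own independent random seed. In particular, it does not depend on who will read her review.

\subsection{Agents' behavior: least squares with slack}

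For a subhistory with items $z$ and ratings $r$, the Gram matrix is $V=\sum zz^\top$ and the least-squares estimate is $\bar\theta=V^+\sum rz$, where $V^+$ is the pseudoinverse. The \emph{width} of a vector $x$ is
\[
w_V(x)=\sup\{\ip fx:\ f^\top Vf\le1\}.
\]
It equals the usual standard error $\sqrt{x^\top V^+x}$ if $x$ is in the range of $V$, and it is infinite otherwise. For an ordinary arm with $N$ ratings, the estimate is the sample average and the width is $1/\sqrt N$.

Fix parameters $\estN\ge1$ and $\estC\ge0$. A subhistory is \emph{warm} for agent $t$ if $w_V(x_a)\le\estN^{-1/2}$ for all $a\in\A_t$, and \emph{cold} otherwise.

\begin{assumption}[estimates]\label{ass:est}
Given a warm subhistory, agent $t$ chooses an option that maximizes some estimates $\hat\mu_a$ satisfying $|\hat\mu_a-\ip{x_a}{\bar\theta}|\le\estC\,w_V(x_a)$ for all $a\in\A_t$.
\end{assumption}

This is the linear version of the confidence-interval model of \citet{IMSW}. Within these limits an agent may be optimistic, pessimistic or erratic. Agents with cold subhistories may act arbitrarily, with one exception. Call agent $t$ \emph{blank} if $S_t=\emptyset$.

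\begin{assumption}[cold start]\label{ass:cold}
There is $q_0\in(0,1]$ such that for every $t$ and $f\in\R^d$, the option $a$ that agent $t$ chooses when blank satisfies
$\sum_{z\in a}\ip fz^2\ge q_0\max_{b\in\A_t}\ip f{x_b}^2$
with probability at least $q_0$.
\end{assumption}

For menus of $K$ single items, this holds with $q_0=1/K$ if a blank agent breaks ties uniformly at random. For arbitrary menus of single items, it holds with $q_0=1/k^2$ if she picks a random member of a barycentric spanner \citep{AK}. For semi-bandits, it holds with $q_0=1/d^2$ if she takes a bundle containing every product. Some condition of this kind is needed, since otherwise all agents could take the empty option forever. The model of \citet{IMSW} has no empty option and uses a different condition, a lower bound on the estimate of an unrated arm. Neither condition implies the other.

Finally, the noise must sometimes outweigh the agents' slack.

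\begin{assumption}[noise]\label{ass:noise}
There are $\delta,q\in(0,1]$ such that for any independent $\eta_1,\dots,\eta_n$, each having one of the noise distributions of the instance, and any $c\in\R^n$,
\[
\Pr\Big[\sum_ic_i\eta_i\ge(\estC+3\delta)\|c\|_2\Big]\ge q .
\]
\end{assumption}

Standard Gaussian noise satisfies this for every $\estC$, with $\delta=1$ and $q$ depending only on $\estC$. Binary ratings with means in $[1/3,2/3]$ and $\estC=1/16$, which are the values used by \citet{IMSW}, satisfy it with $\delta=1/80$ and $q=1/200$ (Lemma~\ref{lem:bernoulli}).

The principal knows only $T$ and a number
\begin{equation}\label{eq:size}
\Psi\ \ge\ \frac{d\,\estN\,(1+\estC)\,\log_2(2BT)}{q_0\,q\,\delta}.
\end{equation}
The bounds in the Introduction refer to the case $\Psi=\mathrm{poly}(d\log T)$. Constants hidden in exponents, as in $\Psi^{O(k)}$, are absolute.

\section{A baseline with two levels}\label{sec:two}

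The \emph{two-level policy} leaves each agent blank with probability $T^{-1/3}$, independently, and shows the full history to everyone else. It is order-based.

\begin{proposition}\label{prop:two}
The two-level policy has $\reg(T)\le\Psi^{O(1)}\,T^{2/3}$, for any rank.
\end{proposition}

To do better, informed agents must take over most of the exploration. For unrelated arms, it suffices that some group overrates the best arm and therefore keeps sampling it. Two things go wrong with this argument in our model. First, on adaptively collected data, least squares can be off by many standard errors along a given vector, so no group need overrate the best option. Second, a group that does overrate it may choose another option that it overrates even more. Since an option may appear only once, there is no sample count by which to measure progress.

\section{Square-root regret with a tree policy}\label{sec:tree}

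Each agent receives a \emph{label} $(u,v)$. The \emph{source} $u$ determines what she reads, and the \emph{target} $v$ determines who reads her.

\begin{construction}[tree policy]\label{con:tree}
Fix integers $m,R\ge2$, and let $M=mR$ and $L=\lfloor\log_M\sqrt T\rfloor$. Take a complete $m$-ary tree of depth $L$, and let $h(u)$ be the depth of node $u$. Labels are drawn independently. For each node $u$ and each proper ancestor $v$ of $u$, the label $(u,v)$ has probability
\[
p(u,v)=M^{-2h(u)}\,R^{\,h(u)-h(v)} .
\]
The remaining probability goes to the label $(\mathrm{root},\mathrm{root})$. The \emph{view} of node $u$ consists of all earlier agents whose target is $u$ or a descendant of $u$. Each agent is shown the view of her source.
\end{construction}

The source has depth $h\ge1$ with probability
\begin{equation}\label{eq:depth}
m^hM^{-2h}(R+\dots+R^h)\le2M^{-h}.
\end{equation}
These probabilities sum to at most $4/M\le1$, so the distribution is well defined. If $s\in S_t$, then the source of $s$ lies in the subtree of the source of $t$. Hence the policy is order-based.

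\begin{theorem}\label{thm:tree}
Let $m=R=\lceil\Psi\rceil^{c_0}$ for a large enough absolute integer $c_0$. On every instance of rank $k$ that satisfies Assumptions~\ref{ass:est}--\ref{ass:noise}, the tree policy has
\[
\reg(T)\le\Psi^{O(k)}\sqrt T .
\]
\end{theorem}

\begin{remark}
The policy does not depend on $k$. In expectation, all but a $4/M$ fraction of the agents see the full history. With $\Psi=\exp(\sqrt{\ln T})$ it depends on $T$ alone, and it has regret $T^{1/2+o(1)}$ for all fixed values of the other parameters.
\end{remark}

The proof, in Appendix~\ref{app:tree}, has three steps.

\xhdr{Dilution.}
Each step up the tree makes a target $R$ times more likely. So most reviews in the view of a non-root node $u$ are filed at $u$ itself, and nobody in that view has read them. Their noise is independent of all choices recorded in the view. Thus $u$ overrates its most uncertain near-optimal option with probability about $q/2$ or more, and with high probability every node has such a ``lucky'' child.

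\xhdr{Rank.}
Fix a round and a node, and follow lucky children for $k+2$ generations. Each of these nodes would choose an option that is nearly as uncertain to it as any near-optimal option. The nodes above it know that option well on average, because they have been collecting reviews of its choices. If much uncertainty remained at the top, the chosen options would be linearly independent, which the rank forbids.

\xhdr{Accounting.}
It follows that always acting on the view of a depth-$h$ node would cost $\Psi^{O(k)}M^h\sqrt T$ in total. By \eqref{eq:depth}, only a $2M^{-h}$ fraction of the agents do so.

\section{Transparency is costly for large menus}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every large enough $T$ there is a semi-bandit instance with $d=O(\log^7T)$, a fixed menu and standard Gaussian noise, on which every order-based policy has
\[
\reg(T)\ge\tfrac12\,T^{2/3}.
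\]
All agents value a product at its sample average, or at $1$ if it is unrated. The instance satisfies Assumptions~\ref{ass:est}--\ref{ass:noise} with $\estC=0$ and $\Psi=\mathrm{polylog}(T)$.
\end{theorem}

The instance does not depend on the policy, and Proposition~\ref{prop:two} matches the bound up to logarithms. In particular, the factor $\Psi^{O(k)}$ in Theorem~\ref{thm:tree} cannot be replaced by $\Psi^{O(1)}$, or even by $\Psi^{O(1)}\exp(k^{1/8})$.

\begin{construction}[layered bundles]\label{con:lower}
Products are unit vectors. They are split into layers $I_1,\dots,I_J$ of slowly decreasing size, where $J=\Theta(\log^2T)$, and a last layer $I_{J+1}$ of two products. The two products in the last layer have means $T^{-1/3}$ and $-1$, and all others have mean $0$. For each $j\le J+1$ and each $X\subseteq I_j$, the menu has an option $(j,X)$ of \emph{depth} $j$. It contains six units of every product in $I_1\cup\dots\cup I_{j-1}$ and one unit of every product in $X$.
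\end{construction}

So an agent may pick and choose within a layer, or buy that layer in bulk and move on to the next. The best option has depth $J+1$. Blank agents buy everything, and each of them incurs regret $1$.

Here is the idea of the proof, which is in Appendix~\ref{app:lower}. As long as only blank agents have rated a layer, an informed agent prefers its lucky products to those of the next, smaller layer. When informed agents sample the layer, its lucky products lose their appeal. But the unlucky ones keep their poor ratings, so now the bulk purchase looks bad. To pass the layer, an agent needs to see someone who tried those unlucky products. That person must have read substantially different reviews by blank agents, and by transitivity these form a substantially smaller subset of her own. Thus the number of blank agents must grow by a factor of $1+\Omega(1/\log T)$ per layer, and the last layer is out of reach.

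\section{Square-root regret without transitivity}\label{sec:pools}

We now let an agent read reviews without reading what their authors saw.

\begin{construction}[pool policy]\label{con:pools}
Fix an even integer $m$, and let $R=32m$ and $L=\lfloor\log_R\sqrt T\rfloor$. Each \emph{epoch} $e=1,\dots,L$ consists of $m$ consecutive \emph{stages}, and each stage consists of $m$ \emph{pools}. Epoch $0$ has one stage with one pool. Let $e(u)$ be the epoch of pool $u$. Labels are drawn independently. If the stage of $u$ precedes the stage of $v$, the label $(u,v)$ has probability
\[
p(u,v)=(2m^2)^{-2}\,R^{\,e(u)+e(v)-2L}.
\]
An agent with source $u$ is shown the earlier agents whose target is exactly $u$. With the remaining probability, an agent has no target and is shown the full history.
\end{construction}

Epochs and stages only order the pools, and all pools are active in all rounds. Since $\sum_uR^{e(u)-L}\le2m^2$, the label probabilities sum to at most $1$, and the source lies in epoch $e$ with probability at most $R^{e-L}$. The policy is unbiased.

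\begin{theorem}\label{thm:pools}
Let $m=2\lceil\Psi\rceil^{c_0}$ for a large enough absolute integer $c_0$. On every instance that satisfies Assumptions~\ref{ass:est}--\ref{ass:noise}, whatever its rank, the pool policy has
\[
\reg(T)\le\Psi^{O(1)}\sqrt T .
\]
\end{theorem}

On the instance of Theorem~\ref{thm:lower}, with the same agents, this is $\tilde O(\sqrt T)$. The noise in a pool is independent of the choices recorded there, so no dilution is needed between stages. The policy can therefore run many stages at the same scale. The proof is in Appendix~\ref{app:pools}.

\begin{remark}
Theorem~\ref{thm:pools} keeps the behavioral model fixed in order to isolate the effect of transitivity. Without transitivity, a sophisticated agent could infer something about unseen reviews from the choices she observes. Theorem~\ref{thm:lower} measures the cost of making that inference unnecessary.
\end{remark}

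\section{Conclusions}

Transparent disclosure supports $\sqrt T$ regret with private preferences, shared features and a changing catalog, provided that each consumer's menu has small rank. At polylogarithmic rank the optimal exponent becomes $2/3$, and transitivity alone is responsible.

Several questions remain. Our polynomial factors are large, and we do not know whether order-based policies can match the planner's $\tilde O(\sqrt{dT})$ regret with two options per agent. The rank at which the exponent changes is located only between $\log T/\log\log T$ and $\log^7T$. Our lower bound uses bundles, and we leave open whether it holds for menus of single items. Finally, our bounds are worst-case, and we have not considered gap-dependent rates or agents with private information about $\theta$.

\appendix

\section{Additional preliminaries}\label{app:prelim}

We use the constants
\[
\Upsilon=Td^2B^2,\qquad D=\lceil18d^2\ln\Upsilon\rceil,\qquad \Gamma=\sqrt D+\estC,\qquad \kappa=\frac{\delta}{2\Gamma}.
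\]
Every subhistory has $\tr V\le\Upsilon$. Each of $D$, $\Gamma$ and $1/\kappa$ is $\Psi^{O(1)}$, and $\Gamma\ge\estC+3\delta$.

Write $\|f\|_V=\sqrt{f^\top Vf}$. Widths obey the triangle inequality, and $V'\preceq c^2V$ implies $w_V\le c\,w_{V'}$ for $c>0$. The norm of a positive semidefinite matrix is at most its trace, so
\begin{equation}\label{eq:trace}
0\preceq U\preceq V\quad\Longrightarrow\quad U\preceq\tr(V^+U)\,V .
\end{equation}

Let $V$ be an integer positive semidefinite matrix with $\tr V\le\Upsilon$. The product of its nonzero eigenvalues is, up to sign, a coefficient of its characteristic polynomial, so it is at least $1$. Each nonzero eigenvalue is therefore at least $\varepsilon:=\Upsilon^{-d}$. Consequently
\begin{equation}\label{eq:ridge}
V^+\preceq2(V+\varepsilon I)^{-1},\qquad \ln\det(I+V/\varepsilon)\le d\ln(1+\Upsilon^{d+1})\le3d^2\ln\Upsilon .
\end{equation}
The next lemma is a version of the standard elliptical potential lemma.

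\begin{lemma}[potential]\label{lem:potential}
Let $U_1,U_2,\dots$ be integer positive semidefinite matrices with total trace at most $\Upsilon$. Put $V_j=U_1+\dots+U_j$ and $\lambda_j=\tr(V_j^+U_j)$. Then $\sum_j\lambda_j\le D/3$. Moreover, $\lambda_j\ge\frac12\min(1,f^\top U_jf)$ whenever $f^\top V_{j-1}f\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:ridge} and the concavity of $\ln\det$,
\[
\lambda_j\le2\tr\big((V_j+\varepsilon I)^{-1}U_j\big)\le2\ln\frac{\det(V_j+\varepsilon I)}{\det(V_{j-1}+\varepsilon I)} .
\]
The sum telescopes to at most $6d^2\ln\Upsilon$. For the second claim, \eqref{eq:trace} gives $f^\top U_jf\le\lambda_j(1+f^\top U_jf)$.
\end{proof}

\xhdr{Labeled policies.}
Our three policies have a common form. Agents draw i.i.d.\ labels, and each label names a source node. The view of a node consists of the earlier agents whose labels lie in a fixed set. The full history counts as the view of a node. A label is \emph{blank} if the view of its source is always empty.

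Let $V_{t,u}$ and $w_{t,u}$ be the Gram matrix and the width for the view of $u$ in round $t$. Let $a_{t,u}$ be the option that agent $t$ would choose given this view, and let $x_{t,u}$ be its feature vector. The label of agent $t$ is independent of $a_{t,u}$, so
\begin{equation}\label{eq:decomp}
\reg(T)=\sum_u\Pr[\text{source}=u]\cdot G_u,\qquad G_u:=\E\sum_t\Delta_t(a_{t,u})\le2dT .
\end{equation}

For a set of reviews, let $\xi=\sum\eta z$, summing over its ratings. If $w_V(x)<\infty$, then $\ip x{\bar\theta-\theta}=\ip{V^+x}\xi$. Call the set \emph{accurate} if $\xi^\top V^+\xi\le D$. Since $\xi$ lies in the range of $V$, accuracy gives $|\ip f\xi|\le\sqrt D\,\|f\|_V$ for all $f$. So an agent with a warm and accurate subhistory has
\begin{equation}\label{eq:error}
|\hat\mu_a-\mu_a|\le\Gamma\,w_V(x_a)\qquad\text{for every option $a$ in her menu.}
\end{equation}

\begin{lemma}[concentration]\label{lem:conf}
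Fix a set of labels. With probability at least $1-T^{-3}$, in every round, the reviews of the earlier agents with these labels form an accurate set.
\end{lemma}

\begin{proof}
Theorem~1 of \citet{APS} states that for predictable vectors and conditionally $1$-sub-Gaussian noise, with probability at least $1-\zeta$, at all times
\[
\xi^\top(V+\varepsilon I)^{-1}\xi\le\ln\det(I+V/\varepsilon)+2\ln(1/\zeta).
\]
An agent's label and choice are determined before her noise is drawn, so the theorem applies. Take $\zeta=T^{-3}$ and use \eqref{eq:ridge}.
\end{proof}

\begin{lemma}[coverage]\label{lem:cover}
Fix a node $v$.
\begin{enumerate}
\item[(a)] If an agent has source $u$ and joins the view of $v$ with probability at least $p$, then
\[\E\sum_t\min\big(1,w_{t,v}(x_{t,u})\big)\le\sqrt{dDT/p}.\]
\item[(b)] If an agent has a blank label and joins the view of $v$ with probability at least $p$, then
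\[\E\sum_t\min\big(1,\max_{a\in\A_t}w_{t,v}(x_a)^2\big)\le D/(pq_0^2).\]
In particular, the view of $v$ is cold in at most $\estN D/(pq_0^2)$ rounds in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:potential}, with $U_t=\sum_{z\in a_t}zz^\top$ if agent $t$ joins the view of $v$ and $U_t=0$ otherwise.

(a) Condition on the past and on the seed of agent $t$. With probability at least $p$, she chooses $a_{t,u}$ and joins the view. Then $U_t\succeq x_{t,u}x_{t,u}^\top/d$, so $\lambda_t\ge\frac1{2d}\min(1,w_{t,v}(x_{t,u})^2)$. Sum over $t$ and apply Cauchy--Schwarz.

(b) Condition on the past, and let $y_t$ be the $t$-th summand. Choose $f$ with $f^\top V_{t,v}f\le1$ and $\max_a\ip f{x_a}^2\ge y_t$. By Assumption~\ref{ass:cold}, we have $\lambda_t\ge q_0y_t/2$ with probability at least $pq_0$. Sum over $t$. In a cold round, $y_t\ge1/\estN$.
\end{proof}

\xhdr{Contenders.}
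Fix a round $t$. For a Gram matrix $V$, call $a\in\A_t$ a \emph{contender} if $\Delta_t(a)\le\delta\,w_V(x_a)$. An optimal option is always a contender. The \emph{radius} $\rho(V)\in[0,\infty]$ is the largest width of a contender. Let $y(V)$ be the feature vector of a widest contender, with ties broken in a fixed way. Note that $V'\preceq V$ implies $\rho(V)\le\rho(V')$. A warm subhistory is \emph{optimistic} if
\[
\ip{y(V)}{\bar\theta-\theta}\ge(\estC+2\delta)\,\rho(V).
\]

\begin{lemma}[choices]\label{lem:choice}
Suppose agent $t$ chooses $a$ given a warm and accurate subhistory with Gram matrix $V$.
\begin{enumerate}
\item[(a)] If $0\preceq V'\preceq\kappa^2V$, then $\Delta_t(a)\le\delta\rho(V')$.
\item[(b)] If the subhistory is optimistic, then $\Delta_t(a)+\delta\rho(V)\le\Gamma\,w_V(x_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a^*$ be optimal.

(a) By \eqref{eq:error},
\[
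\Delta_t(a)\le\Gamma\big(w_V(x_a)+w_V(x_{a^*})\big)\le\delta\max\big(w_{V'}(x_a),\,w_{V'}(x_{a^*})\big).
\]
If the maximum is attained by $a$, this inequality makes $a$ a contender for $V'$. Otherwise it is attained by the contender $a^*$. In both cases it is at most $\rho(V')$.

(b) The widest contender has mean at least $\mu_{a^*}-\delta\rho(V)$. By optimism and Assumption~\ref{ass:est}, its estimate is at least $\mu_{a^*}+\delta\rho(V)$. The estimate $\hat\mu_a$ is no smaller, and it is at most $\mu_a+\Gamma w_V(x_a)$ by \eqref{eq:error}.
\end{proof}

\begin{lemma}\label{lem:bernoulli}
Binary ratings with means in $[1/3,2/3]$ satisfy Assumption~\ref{ass:noise} with $\estC=1/16$, $\delta=1/80$ and $q=1/200$.
\end{lemma}

\begin{proof}
Each noise term has variance $v\in[2/9,1/4]$ and fourth moment $v(1-3v)\le3v^2$. Let $X=\sum c_i\eta_i$ with $\|c\|_2=1$. Then $\E X^4\le3(\E X^2)^2$, so H\"older's inequality gives $\E|X|\ge\sqrt{\E X^2/3}\ge0.272$. Hence
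$0.136\le\E X_+\le0.1+\frac12\sqrt{\Pr[X\ge0.1]}$, which gives $\Pr[X\ge0.1]\ge1/200$. Finally, $\estC+3\delta=0.1$.
\end{proof}

\section{The two-level policy (Proposition~\ref{prop:two})}

Blank agents contribute at most $2dT^{2/3}$. Let $W_t=\min(1,\max_{a\in\A_t}w_V(x_a))$, where $V$ is the Gram matrix of the full history. Suppose the full history is accurate, which fails with probability at most $T^{-3}$. An agent who sees it has gap at most $2\Gamma W_t$ if it is warm, and at most $2d\le2d\sqrt{\estN}\,W_t$ if it is cold. By Lemma~\ref{lem:cover}(b) with $p=T^{-1/3}$ and Cauchy--Schwarz, $\E\sum_tW_t\le\sqrt D\,T^{2/3}/q_0$. \qed

\section{The tree policy (Theorem~\ref{thm:tree})}\label{app:tree}

Choose $c_0$ so that $m\ge(6/q)\ln T$ and $R\ge2D/\kappa^2$.

\subsection{Lucky nodes}

Fix a round $t$ and a node $u$ that is neither the root nor a leaf. An agent in the view of $u$ is \emph{fresh} if her target is $u$, and \emph{stale} otherwise. Split the Gram matrix and the noise sum of the view accordingly: $V=V^\fr+V^\st$ and $\xi=\xi^\fr+\xi^\st$. The stale agents are exactly those in the views of the children of $u$. Call $u$ \emph{lucky} in round $t$ if
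\begin{enumerate}
\item[(i)] $V^\st\preceq\kappa^2V$, and
\item[(ii)] the view is cold, or $f=V^+y(V)$ satisfies $\ip f{\xi^\fr}\ge(\estC+3\delta)\|f\|_{V^\fr}$.
\end{enumerate}

\begin{lemma}\label{lem:optimistic}
If $u$ is lucky, its view is warm, and the stale part of its view is accurate, then its view is optimistic.
\end{lemma}

\begin{proof}
Write $\rho=\rho(V)=\|f\|_V$. By (i), $\|f\|_{V^\st}\le\kappa\rho$ and $\|f\|_{V^\fr}\ge(1-\kappa)\rho$. Therefore
\[
\ip f\xi\ge(\estC+3\delta)(1-\kappa)\rho-\sqrt D\,\kappa\rho\ge(\estC+3\delta-2\Gamma\kappa)\rho=(\estC+2\delta)\rho .\qedhere
\]
\end{proof}

\begin{lemma}[dilution]\label{lem:lucky}
Fix a round $t$ and a node $v$ of depth at most $L-2$. With probability at least $1-T^{-3}$, some child of $v$ is lucky.
\end{lemma}

\begin{proof}
Let $\cG$ record the source of every agent, and whether her target is a proper descendant of $v$. We condition on $\cG$ throughout. The views of the children of $v$ are then fixed, disjoint sets of agents. Targets, seeds and noise remain independent across agents. By transitivity, whether a child is lucky depends only on these variables for the agents in its own view. So the children are lucky independently. Since $(1-q/2)^m\le T^{-3}$, it suffices to show that each child $u$ is lucky with probability at least $q/2$.

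Consider an agent $s$ in the view of $u$ whose source is $n\ge1$ generations below $u$. Her possible targets have weights $R,R^2,\dots,R^n$, and the last of them is $u$. So she is stale with probability at most $1/R$. Apply Lemma~\ref{lem:potential} to the agents in the view, in order of arrival, with $U_s=\sum_{z\in a_s}zz^\top$. The number $\lambda_s$ is determined by the earlier agents and the seed of $s$, so it is independent of her target. Hence
\[
\E\sum_{s\text{ stale}}\lambda_s\le\frac1R\,\E\sum_s\lambda_s\le\frac DR\le\frac{\kappa^2}2 .
\]
By \eqref{eq:trace}, $U_s\preceq\lambda_sV$ for each $s$. So $V^\st\preceq\big(\sum_{s\text{ stale}}\lambda_s\big)V$, and Markov's inequality gives (i) with probability at least $1/2$.

Every agent in the view of $u$ has a source strictly below $u$, so none of them sees a fresh agent. Condition further on all labels, all seeds and the noise of the stale agents. This fixes every choice in the view. In particular, it fixes $V^\st$, $V^\fr$ and $f$, and it determines whether (i) holds and whether the view is warm. The noise terms of the fresh agents are still independent, with their original distributions. In $\ip f{\xi^\fr}$ their coefficients have Euclidean norm $\|f\|_{V^\fr}$. By Assumption~\ref{ass:noise}, (ii) holds with conditional probability at least $q$.
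\end{proof}

Let the \emph{good event} be that, in every round, all views and their stale parts are accurate and every node of depth at most $L-2$ has a lucky child. The tree has at most $2\sqrt T$ nodes. By Lemmas~\ref{lem:conf} and~\ref{lem:lucky}, the good event fails with probability at most $6T^{-3/2}$. Its failure contributes at most $12d$ to each $G_v$.

\subsection{The rank argument}

Let $Q=\Gamma/\delta$ and $\alpha=2Q+1$.

\begin{lemma}\label{lem:rank}
Assume the good event and fix a round $t$. Let $v_0,\dots,v_{k+2}$ be nodes such that each $v_j$ with $j\ge1$ is a lucky child of $v_{j-1}$. If the view of $v_{k+2}$ is warm, then
\[
\Delta_t(a_{t,v_0})\le2\Gamma\alpha^k\sum_{i=3}^{k+2}w_{t,v_{i-1}}(x_{t,v_i}).
\]
\end{lemma}

\begin{proof}
Write $V_j,w_j,\rho_j,a_j,x_j$ for the quantities associated with $v_j$. The views are nested, so all of them are warm. By (i), $V_{j+1}\preceq\kappa^2V_j$ for $j\ge1$. By Lemma~\ref{lem:optimistic}, the views of $v_1,\dots,v_{k+2}$ are optimistic. Since $V_2\preceq\kappa^2V_0$, Lemma~\ref{lem:choice} gives
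\begin{equation}\label{eq:top}
\Delta_t(a_0)\le\delta\rho_2\le\delta\rho_j\le\Gamma w_j(x_j)\qquad\text{for }2\le j\le k+2 .
\end{equation}

We next bound $w_j(x_i)$ for distinct $i,j\in\{2,\dots,k+2\}$. If $i>j$, then $w_j(x_i)\le w_{i-1}(x_i)$ because $V_{i-1}\preceq V_j$. If $i<j$, then Lemma~\ref{lem:choice}(b) gives
\[
\Delta_t(a_i)\le\Gamma w_i(x_i)\le\Gamma\kappa\,w_j(x_i)\le\delta\,w_j(x_i).
\]
So $a_i$ is a contender for $V_j$, and $w_j(x_i)\le\rho_j\le Q\,w_j(x_j)$.

The $k+1$ vectors $x_2,\dots,x_{k+2}$ lie in a space of dimension at most $k$. Hence $\sum_ic_ix_i=0$ for some coefficients that are not all zero. Choose $j$ to maximize $|c_j|\alpha^{-j}$. Then $c_j\ne0$ and $|c_i/c_j|\le\alpha^{i-j}$ for all $i$. By the triangle inequality,
\[
w_j(x_j)\le\sum_{i<j}\alpha^{i-j}Q\,w_j(x_j)+\sum_{i>j}\alpha^{i-j}w_{i-1}(x_i)
\le\tfrac12w_j(x_j)+\alpha^k\sum_{i>j}w_{i-1}(x_i).
\]
All these widths are finite, so we can rearrange and substitute into \eqref{eq:top}.
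\end{proof}

\subsection{Finishing the proof}

We claim that every node $v$ of depth $h$ has
\begin{equation}\label{eq:Gv}
G_v\le\Psi^{O(k)}M^h\sqrt T .
\end{equation}
If $h>L-k-3$, then $M^{h+k+3}\ge M^{L+1}>\sqrt T$, and \eqref{eq:Gv} follows from $G_v\le2dT$.

Otherwise, let $\mathcal U$ be the set of proper descendants of $v$ within $k+2$ generations. It contains at most $2m^{k+2}$ nodes and no leaves. Write $u^+$ for the parent of $u$. On the good event, in each round we can follow lucky children from $v$ for $k+2$ generations. By Lemma~\ref{lem:rank}, either some $u\in\mathcal U$ has a cold view, or
\[
\Delta_t(a_{t,v})\le2\Gamma\alpha^k\sum_{u\in\mathcal U}\min\big(1,w_{t,u^+}(x_{t,u})\big).
\]
Here we used that widths of options in a warm view are at most $1$.

Fix $u\in\mathcal U$. We have $p(u,u^+)\ge M^{-2(h+k+2)}$. By Lemma~\ref{lem:cover}(a), the term for $u$ sums over the rounds to at most $M^{h+k+2}\sqrt{dDT}$ in expectation. Next, leaves have empty views. An agent has a leaf as her source and $u$ as her target with probability
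\[
m^{L-h(u)}M^{-2L}R^{L-h(u)}=M^{-L-h(u)}\ge T^{-1/2}M^{-(h+k+2)}.
\]
By Lemma~\ref{lem:cover}(b), the view of $u$ is cold in at most $\estN Dq_0^{-2}M^{h+k+2}\sqrt T$ rounds in expectation, and each such round costs at most $2d$. Summing over $\mathcal U$ proves \eqref{eq:Gv}.

Finally, \eqref{eq:depth}, \eqref{eq:decomp} and \eqref{eq:Gv} give
\[
\reg(T)\le\sum_{h=0}^L2M^{-h}\cdot\Psi^{O(k)}M^h\sqrt T=\Psi^{O(k)}\sqrt T,
\]
because $L\le\Psi$. \qed

\section{The lower bound (Theorem~\ref{thm:lower})}\label{app:lower}

\subsection{Setup}

In Construction~\ref{con:lower}, take
\[
\Lambda=5\ln T,\quad \gamma=\frac1{100},\quad c=\frac{\gamma^2}{2\Lambda},\quad J=\Big\lceil\frac{\ln T}{\ln(1+c)}\Big\rceil,\quad b=\lceil3000J\Lambda\rceil .
\]
Let $K_j=(J+1-j)\,b$, so that $K_{J+1}=0$, and let $|I_j|=K_j$ for $j\le J$. Write $\nu=1/\sqrt{2\pi}$ and $\sigma=\sqrt{2\Lambda K_1}$. Since $b>900\pi J\Lambda$, we have
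\begin{equation}\label{eq:margin}
15\sigma<\nu b .
\end{equation}

Pad the dimension to $d=6\sum_jK_j+2=O(\log^7T)$, so that every option has at most $d$ items. Agents value an option at the sum of the values of its items and break ties arbitrarily. The assumptions hold with $B=\estN=\delta=1$, $\estC=0$, $q_0=1/d^2$ and $q=\Pr[N(0,1)\ge3]$.

Condition on the sets $S_1,\dots,S_T$. A blank agent chooses $(J+1,I_{J+1})$, which has gap $1$. If there are at least $T^{2/3}$ blank agents we are done, so assume there are fewer. Call the other agents \emph{informed}, and let the depth of an agent be the depth of her option. We show that with probability $1-o(1)$, no informed agent has depth $J+1$. Every agent then has gap at least $T^{-1/3}$, which proves the theorem.

For an informed agent $t$, let $\cB_t$ be the set of blank agents in $S_t$. By transitivity the earliest member of $S_t$ is blank, so $\cB_t\ne\emptyset$. Each product $i$ outside the last layer has $n_t=6|\cB_t|$ ratings from $\cB_t$. Write their sum as $\sqrt{n_t}\,Z_{t,i}$. For fixed $t$, the $Z_{t,i}$ are independent standard Gaussians. An informed agent $s\in S_t$ has $\cB_s\subseteq\cB_t$. Call her \emph{close} to $t$ if $n_t\le(1+c)n_s$.

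\subsection{High-probability events}

The choices of blank agents are fixed, so we may draw their ratings first. Given these, each rating of a product outside the last layer by an informed agent is a standard Gaussian, independent of everything before it. So if such ratings are sorted into lists by a rule that does not look ahead, we may regard the lists as read from independent i.i.d.\ Gaussian tapes.

The following events are defined for every informed agent $t$ and every $j\le J$. Write $I_j^-=\{i\in I_j:Z_{t,i}<0\}$.

\begin{description}
\item[(E1)] $\sum_{i\in I_j}(Z_{t,i})_+\le\nu K_j+\sigma$ and $\sum_{i\in I_j^-}Z_{t,i}\le-\nu K_j+\sigma$.

Both sums are $\sqrt{K_j}$-Lipschitz functions of a standard Gaussian vector, with means $\pm\nu K_j$. So each bound fails with probability at most $e^{-\Lambda}$.

\item[(E2)] Each product in $I_{J+1}$ has average rating at most $\sigma/(2\sqrt{n_t})$ over $\cB_t$.

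Except with probability $e^{-\Lambda}$, this average is at most $T^{-1/3}+\sqrt{2\Lambda/|\cB_t|}\le\sqrt6\,(1+\sqrt{2\Lambda})/\sqrt{n_t}$. This is small enough because $K_1\ge100$.

\item[(E3)] For every $s$ close to $t$ and every $i\in I_j$, the ratings of $i$ from $\cB_t\setminus\cB_s$ sum to at most $\gamma\sqrt{n_t}$ in absolute value.

The sum has variance at most $cn_t$, so each bound fails with probability at most $2e^{-\Lambda}$.

\item[(E4)] For $X\in\{I_j,I_j^-\}$, the ratings of products in $X$ by informed agents in $S_t$ sum to at most $\sqrt{2\Lambda N}$, where $N$ is the number of these ratings.

Read them from one tape, and take a union bound over its first $dT$ prefixes. Each bound fails with probability at most $dTe^{-\Lambda}$.
\end{description}

For the last event, also fix an informed $s\in S_t$. For each $i\in I_j$, use a separate tape for the ratings of $i$ by informed agents in $S_t\setminus S_s$. Let $W_{i,N}$ be the sum of its first $N$ entries, and define
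\[
Y_i=\sup_{N\ge0}\frac{\sqrt{n_t}\,W_{i,N}}{n_t+N}\ge0,\qquad
\psi_i=\begin{cases}Z_{t,i}&\text{if }Z_{t,i}<-\gamma,\\ \gamma+Y_i&\text{otherwise.}\end{cases}
\]

\begin{description}
\item[(E5)] $\sum_{i\in I_j}\psi_i\le-K_j/15$.
\end{description}

To bound its probability, fix $y>0$ and consider the martingale $\exp(2yW_{i,N}/\sqrt{n_t}-2y^2N/n_t)$. If $Y_i>y$, it exceeds $e^{2y^2}$ at some time. By Ville's maximal inequality, $\Pr[Y_i>y]\le e^{-2y^2}$, and so $\E Y_i\le\sqrt{\pi/8}<0.627$. Since $Y_i$ is independent of $Z_{t,i}$,
\[
\E\psi_i\le-\nu e^{-\gamma^2/2}+0.504\cdot0.637<-0.07<-\tfrac1{15}.
\]
The $\psi_i$ are i.i.d.\ and sub-Gaussian with an absolute constant. So (E5) fails with probability $e^{-\Omega(K_j)}$, which is at most $e^{-\Lambda}$ for large $T$.

By a union bound, all these events hold with probability $1-O(T^2d^2e^{-\Lambda})=1-o(1)$. We assume them from now on.

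\subsection{Passing a layer}

\begin{lemma}\label{lem:lock}
Let $t$ be informed and $j\le J$. Suppose all informed agents in $S_t$ have depth at most $j$, and those of depth exactly $j$ are close to $t$. Then agent $t$ does not have depth $j+1$.
\end{lemma}

\begin{proof}
Write $n=n_t$ and $Z_i=Z_{t,i}$, and let $\bar\theta_i$ be the sample average of product $i$ in $S_t$. Let $F$ be the set of informed agents in $S_t$ of depth $j$. Within $S_t$, the layer $I_j$ is rated only by $\cB_t\cup F$, and the layer $I_{j+1}$ only by $\cB_t$. For $s\in F$, let $O_s\subseteq I_j$ be the set of products that she omits. Her option maximizes her estimate. So the ratings of $i\in I_j$ in $S_s$ have a nonpositive sum if $i\in O_s$, and a nonnegative sum otherwise.

Call $i\in I_j$ \emph{frozen} if $Z_i<-\gamma$. Nobody in $F$ takes a frozen product. Indeed, let $s$ be the first to take such a product $i$. Since $S_s\subseteq S_t$, she sees ratings of $i$ only from $\cB_s$. By (E3) these sum to at most $\sqrt n(Z_i+\gamma)<0$, a contradiction.

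Fix $s\in F$, with the corresponding variables $\psi_i$. A frozen product lies in $O_s$ and has $\sqrt n\,\bar\theta_i=Z_i=\psi_i$. Now let $i\in O_s$ be not frozen. Its ratings in $S_t$ fall into three groups. Those in $S_s$ sum to at most $0$. Those from $\cB_t\setminus\cB_s$ sum to at most $\gamma\sqrt n$. The remaining ones, say $N$ in number, sum to $W_{i,N}$. There are at least $n+N$ ratings in total, so $\sqrt n\,\bar\theta_i\le\gamma+Y_i=\psi_i$.

Let $X\in\{I_j,I_j^-\}$. The set $X\cap O_s$ contains all frozen products, and $\psi_i\ge0$ for all other products. Hence (E5) gives
\begin{equation}\label{eq:omitted}
\sqrt n\sum_{i\in X\cap O_s}\bar\theta_i\le\sum_{i\in I_j}\psi_i\le-K_j/15 .
\end{equation}

Product $i\in I_j$ has exactly $n+|F|-|\{s\in F:i\in O_s\}|$ ratings in $S_t$. Therefore
\begin{align*}
(n+|F|)\sum_{i\in X}\bar\theta_i
&=\big(\text{sum of all ratings of $X$ in $S_t$}\big)+\sum_{s\in F}\ \sum_{i\in X\cap O_s}\bar\theta_i\\
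&\le\sqrt n\sum_{i\in X}Z_i+\sigma\sqrt{|F|}-\frac{|F|\,K_j}{15\sqrt n},
\end{align*}
by (E4) and \eqref{eq:omitted}. Put $\beta=|F|/(n+|F|)$. Since $\sqrt{n|F|}\le(n+|F|)/2$, we obtain
\begin{equation}\label{eq:mix}
\sqrt n\sum_{i\in X}\bar\theta_i\le(1-\beta)\sum_{i\in X}Z_i-\frac{\beta K_j}{15}+\frac\sigma2 .
\end{equation}
By (E1), $\sum_{i\in X}Z_i$ is at most $2\sigma$ for $X=I_j$, and at most $-\nu K_j+\sigma$ for $X=I_j^-$.

Compare any option $(j+1,X')$ with the option $(j,I_j\setminus I_j^-)$. The estimate of the first minus that of the second is
\[
5\sum_{i\in I_j}\bar\theta_i+\sum_{i\in I_j^-}\bar\theta_i+\sum_{i\in X'}\bar\theta_i .
\]
The last sum is at most $(\nu K_{j+1}+\sigma)/\sqrt n$, by (E1) if $j<J$ and by (E2) if $j=J$. By \eqref{eq:mix}, $\sqrt n$ times the difference is at most
\[
-(1-\beta)\nu K_j-\tfrac{6}{15}\beta K_j+\nu K_{j+1}+15\sigma\ \le\ -\nu b+15\sigma\ <\ 0 .
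\]
Here we used $6/15>\nu$ and \eqref{eq:margin}. So agent $t$ does not choose $(j+1,X')$.
\end{proof}

\subsection{Finishing the proof}

We show by induction on $j=0,\dots,J$ that every informed agent $t$ of depth greater than $j$ has $n_t\ge(1+c)^j$. This is trivial for $j=0$.

Let $j\ge1$, and suppose $t$ is the earliest counterexample. Her depth is $l+1$ for some $l\ge j$. Every informed $s\in S_t$ is earlier and has $n_s\le n_t<(1+c)^j$, so her depth is at most $j\le l$. If her depth equals $l$, then $l=j$. In that case the induction hypothesis gives $n_s\ge(1+c)^{j-1}$, so $s$ is close to $t$. This contradicts Lemma~\ref{lem:lock} for layer $l$.

An informed agent of depth $J+1$ would thus have $n_t\ge(1+c)^J\ge T$. For large $T$ this is impossible, because $n_t<6T^{2/3}$. \qed

\section{The pool policy (Theorem~\ref{thm:pools})}\label{app:pools}

Choose $c_0$ so that $m\ge\max\{D,\ d/\kappa^2,\ (6/q)\ln T\}$. We may assume $T\ge dD$ and $L\ge2$, since otherwise $2dT\le\Psi^{O(1)}$. For a round $t$ and a stage $g$ outside epoch $0$, let $\rho_g$ be the $(m/2)$-th smallest radius among the views of its $m$ pools.

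\begin{lemma}\label{lem:poolluck}
Fix $t$ and $g$. With probability at least $1-T^{-3}$, either some pool of stage $g$ has a cold view, or some pool of stage $g$ has an optimistic view with radius at least $\rho_g$.
\end{lemma}

\begin{proof}
Condition on all labels and seeds, and on the noise of the agents whose targets precede stage $g$. This fixes the choices of all agents with targets in stage $g$, and hence the $m$ Gram matrices. The noise terms of these agents remain independent. Suppose all $m$ views are warm. In each view, $\ip{y(V)}{\bar\theta-\theta}$ is a weighted sum of its noise terms, and the weights have norm $\rho(V)$. By Assumption~\ref{ass:noise}, the $m/2$ pools with the largest radii are optimistic independently, each with probability at least $q$. Finally, $(1-q)^{m/2}\le T^{-3}$.
\end{proof}

The views are no longer nested, so a small radius in one stage is not automatically inherited by later pools. The next lemma transfers it by symmetry.

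\begin{lemma}\label{lem:transfer}
Fix $t$, a stage $g$ in an epoch $e\ge1$, and a pool $v'$ in epoch $e+1$. With probability at least $1-T^{-3}$, there is a Gram matrix $V'\preceq\kappa^2V_{t,v'}$ with $\rho(V')\le\rho_g$.
\end{lemma}

\begin{proof}
Consider the agents with target $v'$ whose source precedes stage $g$. Give each of them one of $R$ colors, uniformly and independently. Call the $R$ color classes and the $m$ pools of stage $g$ \emph{destinations}. If $u$ precedes $g$ and $v$ is in $g$, then $p(u,v')/R=p(u,v)$. So an agent with source $u$ is equally likely to reach each destination. Her choice depends only on her seed and on the agents whose targets precede $g$. Hence the Gram matrices of the $m+R$ destinations in round $t$ are exchangeable.

Order the destinations by increasing radius, breaking ties uniformly at random. The resulting order is uniformly random. Suppose fewer than $m$ color classes have radius at most $\rho_g$. Then some $m/2$ of the pools all lie in the first $3m/2$ positions. The probability of this is at most
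\[
\binom m{m/2}\Big(\frac{3m/2}{m+R}\Big)^{m/2}\le2^m\,16^{-m/2}=2^{-m}\le T^{-3}.
\]
Otherwise, take $m$ color classes with radius at most $\rho_g$. The sum of their Gram matrices is at most $V_{t,v'}$. So one of these matrices $V'$ has $\tr(V_{t,v'}^+V')\le d/m\le\kappa^2$. Now apply \eqref{eq:trace}.
\end{proof}

Assume that all views are accurate in all rounds, and that the conclusions of both lemmas always hold. This fails with probability at most $\Psi^{O(1)}T^{-2}$, which contributes $\Psi^{O(1)}$ to each $G_u$.

Fix a pool $v'$ in epoch $e+1$, where $1\le e\le L-1$. Consider a round $t$ in which $v'$ and all pools of epoch $e$ have warm views. Number the stages of epoch $e$ by $g=1,\dots,m$. For each $g\le D$, let $v_g$ be an optimistic pool given by Lemma~\ref{lem:poolluck}, and write $x_g=x_{t,v_g}$.

The matrices $x_gx_g^\top$ have total trace at most $Dd^3B^2\le\Upsilon$. If each $x_g$ had width greater than $1$ with respect to $\sum_{i<g}x_ix_i^\top$, then Lemma~\ref{lem:potential} would give $D/2\le D/3$. So some $x_g$ has width at most $1$, which means that $x_g=\sum_{i<g}c_ix_i$ with $\|c\|_2\le1$. For this $g$, Lemmas~\ref{lem:transfer} and~\ref{lem:choice} give
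\begin{equation}\label{eq:poolbound}
\Delta_t(a_{t,v'})\le\delta\rho_g\le\delta\rho(V_{t,v_g})\le\Gamma\,w_{t,v_g}(x_g)\le\Gamma\sum_{(u,v)}\min\big(1,w_{t,v}(x_{t,u})\big).
\end{equation}
The last sum is over all labels $(u,v)$ with both pools in epoch $e$.

Each such label has probability $(2m^2)^{-2}R^{-2(L-e)}$. Also, the pool of epoch $0$ has an empty view. So each pool in epochs $e$ and $e+1$ receives a given agent with a blank label with probability at least $(2m^2)^{-2}R^{-(L-e)}T^{-1/2}$. Apply Lemma~\ref{lem:cover}(a) to \eqref{eq:poolbound}, and Lemma~\ref{lem:cover}(b) to the rounds with a cold view. This yields
\[
G_{v'}\le\Psi^{O(1)}R^{L-e}\sqrt T .
\]
The source lies in epoch $e+1$ with probability at most $R^{e+1-L}$. So each of the epochs $2,\dots,L$ contributes $\Psi^{O(1)}\sqrt T$ to \eqref{eq:decomp}.

The Gram matrix of the full history dominates $V_{t,v'}$ for any pool $v'$ in epoch $L$. So \eqref{eq:poolbound} with $e=L-1$ also bounds the gap of an agent who sees the full history, and these agents contribute $\Psi^{O(1)}\sqrt T$. Finally, the source lies in epoch $0$ or $1$ with probability at most $2R^{1-L}\le2R^2/\sqrt T$, which contributes at most $4dR^2\sqrt T$. Since $L\le\Psi$, the total is $\Psi^{O(1)}\sqrt T$. \qed

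\end{document}
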